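\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\partial_{\bar z}}
\newcommand{\ccf}{C_{\rm c}^\infty}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mo}{\mathscr{O}}
\newcommand{\fg}{\mathfrak{g}}
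\newcommand{\bA}{\mathbf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\WFA}{\mathrm{WF}_{\rm a}}
\newcommand{\open}[1]{\mathopen{]}#1\mathclose{[}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Wick rotation on backgrounds analytic in time]{Wick rotation of two-point functions on backgrounds analytic in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Klein-Gordon equation on a globally hyperbolic spacetime with a timelike vector field $\p_t$. We show that two-point functions which are boundary values of functions holomorphic in the two time variables exist if and only if the coefficients of the equation, in divergence form, are analytic in $t$. In the space variables smoothness is enough. In that case, analytic continuation is a bijection from germs of reflection positive Euclidean Green's functions onto such two-point functions, defined on the whole spacetime. The corresponding states are Hadamard and have the Reeh-Schlieder property. On real analytic spacetimes they are exactly the analytic Hadamard states.
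\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
In the Euclidean approach to Quantum Field Theory, Lorentzian correlation functions are recovered from reflection positive Euclidean ones by analytic continuation in time \cite{OS}. On a stationary spacetime this continuation is governed by the generator of time translations. Without a time symmetry there is no such generator, and it is not clear beforehand on which spacetimes, and for which states, a Wick rotation can be performed.

On real analytic spacetimes, G\'erard and Wrochna \cite{GW} used Calder\'on projectors of the Wick-rotated Klein-Gordon operator, in the spirit of \cite{Ge}, to construct pure states satisfying the \emph{analytic Hadamard condition} of Strohmaier, Verch and Wollenberg \cite{SVW}. Wrochna \cite{Wr} then proved that near the Cauchy surface, two-point functions of this kind are boundary values of the continuation of the Euclidean Green's function in both time variables. The proof uses analytic microlocal analysis, following Schapira \cite{Sch}, and needs analyticity in all variables. It is also assumed in \cite{Wr} that an inverse of the Euclidean operator with suitable global properties is given, and that the Wick-rotated metric has positive determinant. The last condition forces $\det g$ to be even in $t$, and rules out, for instance, $g=-dt^2+e^{2t}dy^2$.

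Less is known if only analyticity in time is assumed. G\'erard, Murro and Wrochna \cite{GMW} showed, for spacetimes of bounded geometry which are analytic in Gaussian time, that Calder\'on projectors yield Hadamard bi-solutions. Their proof compares two parametrices modulo smoothing operators, instead of continuing the Green's function. As for the \emph{Reeh-Schlieder property}, the main known consequence of analyticity, it holds for ground and KMS states on smooth stationary spacetimes \cite{St} and for analytic Hadamard states \cite{SVW}, see also \cite{SW}. On general spacetimes, Sanders \cite{Sa} constructed Hadamard states which have it for one prescribed region.

In this paper we determine which spacetimes and which quasi-free states admit a Wick rotation along a given timelike vector field.

\subsection{Main result}
Let $(M,g)$ be a smooth globally hyperbolic spacetime, and let $P=-\Box_g+\mu$ with $\mu$ smooth and real. We fix a future directed timelike vector field $T$ and a spacelike Cauchy surface $\Sigma$. The flow of $T$ identifies $M$ with an open subset of $\rr_t\times\Sigma_y$, and $T$ with $\p_t$. Writing $d{\rm vol}_g=\rho\,dt\,dy$, we have
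\[
\rho P=-\p_j\fg^{jk}\p_k+m,\qquad \fg=\rho g^{-1},\quad m=\rho\mu .
\]
If $\fg$ and $m$ are analytic in $t$, the substitution $t=\ii s$ turns $\rho P$ into an operator $K$, elliptic near $\{s=0\}$. By a \emph{Green's function} we mean any two-sided fundamental solution $E$ of $K$ near $\{s=0\}$.

As in \cite{GW,Wr} we use charged fields. Thus a pair of \emph{two-point functions} consists of bi-solutions $\Lambda^\pm\geq0$ such that $\Lambda^+-\Lambda^-=\ii G$, where $G$ is the causal propagator. We call the pair \emph{$T$-holomorphic} if $\Lambda^\pm$ is the boundary value of a smooth temperate function $F^\pm$, holomorphic in $z_j=t_j+\ii s_j$ for small $\pm s_1>0$, $\pm s_2<0$ (see Definition \ref{def:pair}). Omitting the space variables, our results are as follows.

\begin{thmintro}[see Theorems \ref{thm:main}, \ref{thm:states}, \ref{thm:analytic} and \ref{thm:nec}]
A $T$-holomorphic pair of two-point functions exists if and only if $\fg$ and $m$ are analytic in $t$. If they are, then:
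\begin{enumerate}
\item For every Green's function $E$ there are temperate holomorphic functions $F^\pm$ and bi-solutions $\Lambda^\pm$ with $\Lambda^+-\Lambda^-=\ii G$ such that
\[
\begin{aligned}
E(s_1,s_2)&=F^\pm(\ii s_1,\ii s_2)&&\text{for small }\pm s_1>0,\ \pm s_2<0,\\
\Lambda^\pm(t_1,t_2)&=F^\pm(t_1\pm\ii0,t_2\mp\ii0)&&\text{on all of }M\times M.
\end{aligned}
\]
\item The map $E\mapsto\Lambda^\pm$ is a bijection from germs of reflection positive Green's functions onto $T$-holomorphic pairs of two-point functions.
\item All the corresponding states are Hadamard and have the Reeh-Schlieder property, and at least one of them is pure.
\item If $M,g,\mu,T,\Sigma$ are real analytic, these states are exactly the gauge-invariant quasi-free analytic Hadamard states.
\end{enumerate}
\end{thmintro}

For $\dim M\geq3$ the condition simply says that $g$ and $\mu$ are analytic in $t$. Part (1) extends the main theorem of \cite{Wr}. It requires no spatial analyticity, no condition on the determinant and no global hypothesis on the inverse, and it is global in time. To our knowledge the converse statements are new even in the analytic case. Part (3) gives pure Hadamard states with the Reeh-Schlieder property on a class of spacetimes which contains both the analytic and the smooth stationary ones. Concerning the assumption on $T$, we show that no Wick rotation exists if $T$ is spacelike somewhere. We do not treat vector fields which are causal but null at some points.

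The main step is the continuation of a solution of $Kv=0$ from $\{t=0,\ s>0\}$ to real values of $t$. We write the equation as a first order system and add to it a multiple of the Cauchy-Riemann equations, so that it becomes \emph{symmetric hyperbolic} in the real variables $(t,s,y)$, with $v$ as Cauchy datum. This device goes back to Lewy \cite{Le} and Garabedian \cite[Ch.~16]{Ga}, who used it for analytic equations. Our observation is that for a suitable choice of unknowns it suffices to complexify $t$, and that the resulting system has bounded propagation speed in the variable $\log s$. This is what gives control of the continuation down to $s=0$, for arbitrarily long times.

\subsection{Summary}
Section \ref{sec:green} introduces Green's functions and constructs reflection positive ones. Section \ref{sec:sol} contains the continuation theorem for solutions. In Section \ref{sec:two} we apply it in two variables and prove the bijection. Section \ref{sec:states} is devoted to properties of the states and to the analytic case. The necessity of the hypotheses is proved in Section \ref{sec:nec}.

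\section{Euclidean Green's functions}\label{sec:green}

\subsection{Geometric setup}\label{ss:setup}
We work with the following data.
\begin{enumerate}
\item[1)] $(M,g)$ is a connected globally hyperbolic spacetime of dimension $n\geq2$ and signature $(-,+,\dots,+)$, and $P=-\Box_g+\mu$ with $\mu\in C^\infty(M;\rr)$. We set $G=G_{\rm ret}-G_{\rm adv}$. Kernels of operators on $M$ are taken with respect to $d{\rm vol}_g$.
\item[2)] $T$ is a smooth future directed timelike vector field, and $\Sigma$ is a smooth spacelike Cauchy surface. Each orbit of $T$ meets $\Sigma$ once. Hence we can write $x=(t,y)\in M\subset\rr\times\Sigma$, with $T=\p_t$ and $J^\pm(\Sigma)=\{\pm t\geq0\}$.
\item[3)] $dy$ is a smooth positive density on $\Sigma$, and $\dv$ is the associated divergence. We set $d{\rm vol}_g=\rho\,dt\,dy$, $\fg=\rho g^{-1}$, $m=\rho\mu$ and $L=\rho P$. Distributions on $M$ are paired with test functions using $dt\,dy$.
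\end{enumerate}
Points of $\cc\times\Sigma$ are written as $w=(z,y)=(x,s)$, where $z=t+\ii s$, and $\bar w=(\bar z,y)$. A \emph{collar} of an open set $V\subset M$ is an open set $\cV$ with $V\times\{0\}\subset\cV\subset V\times\rr_s$, such that $(x,s)\in\cV$ and $|s'|\leq|s|$ imply $(x,s')\in\cV$. Collars $X\subset\Sigma\times\rr_s=\{t=0\}$ of $\Sigma$ are defined in the same way. We set $\cV^\pm=\cV\cap\{\pm s>0\}$ and $X^\pm=X\cap\{\pm s>0\}$. A \emph{box} is a set $I\times Y\Subset M$, where $I\ni0$ is an open interval and $Y\subset\Sigma$ is open. Boxes cover $M$.

A tensor on $M$ is \emph{analytic in $t$} if it has a smooth extension to a collar of $M$ which is holomorphic in $z$. This is a local property. The following is assumed in Sections \ref{sec:green}--\ref{sec:states}.

\begin{hypothesis}\label{hyp}
The tensor $\fg$ and the function $m$ are analytic in $t$.
\end{hypothesis}

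The hypothesis does not depend on $dy$, and it holds if $g$ and $\mu$ are analytic in $t$. For $n\geq3$ the converse is also true, because $\det\fg=-\rho^{n-2}$.

\subsection{The Wick-rotated operator}
Denote by $-a$, $b$ and $c$ the time-time, time-space and space-space components of $\fg$. Then $c$ is positive definite on $M$ since $T$ is timelike, and $a>0$ on $\Sigma$ since $\Sigma$ is spacelike. We have
\begin{equation}\label{eq:L}
Lu=\p_t\pi u-\dv(b\,\p_tu+c\,d_yu)+mu,\qquad \pi u=a\,\p_tu-b\cdot d_yu .
\end{equation}
Let $\cL$ be the operator on a collar of $M$ obtained by extending the coefficients and replacing $\p_t$ by $\p_z$. Let $K$ be the operator on a collar $X$ of $\Sigma$ obtained by evaluating the coefficients at $z=\ii s$ and replacing $\p_t$ by $-\ii\p_s$. We keep the notation $\pi$ in both cases. If $F$ is holomorphic in $z$, then $(\cL F)|_{t=0}=K(F|_{t=0})$. The principal symbol of $K$ is
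\[
\mathsf k(\varsigma,\eta)=a\varsigma^2-2\ii\varsigma\,b\cdot\eta+c(\eta,\eta).
\]
Its real part is positive definite at $s=0$. All collars $X$ are assumed so small that this holds on $X$.

We use the density $ds\,dy$ on $X$, and denote the scalar product by $(\cdot|\cdot)$. The operator $K$ is equal to its transpose. Let $(\kappa v)(w)=v(\bar w)$. Since the coefficients are real on $M$, $K$ commutes with $v\mapsto\overline{\kappa v}$. Both on $M$ and on $X$ we set
\[
\gamma u=(u,\pi u)|_\Sigma,\qquad [v,u]_\Sigma=\int_\Sigma(v\,\pi u-u\,\pi v)\,dy,
\]
and $\gamma^\pm$ denotes the trace taken from $X^\pm$. If $u$ or $v$ has compact support, \eqref{eq:L} gives
\begin{equation}\label{eq:green}
\int_{X^\pm}(vKu-uKv)\,ds\,dy=\pm\ii[v,u]_\Sigma .
\end{equation}
The analogous formula on $M$ shows that for $\chi\in\ccf(M)$, the function $x\mapsto[G(x,\cdot),\chi]_\Sigma$ is the solution of $Lu=0$ with $\gamma u=\gamma\chi$.

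\begin{lemma}\label{lem:ucp}
A smooth solution of $Kv=0$ on a connected open subset of $X$ which vanishes on a non-empty open set vanishes identically.
\end{lemma}
\begin{proof}
Let $\xi,\xi'$ be linearly independent real covectors. For $0\leq\vartheta\leq1$, the quadratic polynomial $\zeta\mapsto(\Re\mathsf k+\ii\vartheta\Im\mathsf k)(\xi+\zeta\xi')$ has non-zero leading coefficient and no real root. For $\vartheta=0$ it has one root in each open half-plane, so the same is true for $\vartheta=1$. Thus $K$ is elliptic with simple characteristic roots. For such operators, Calder\'on's theorem \cite[Sect.~28.1]{H4} gives unique continuation across every smooth hypersurface, and the lemma follows.
\end{proof}

\subsection{Green's functions and their properties}

\begin{definition}
A \emph{Green's function} on a collar $X$ of $\Sigma$ is a distribution $E\in\cD'(X\times X)$ whose associated operator satisfies $KEf=EKf=f$ for all $f\in\ccf(X)$. It is \emph{reflection positive} if
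\[
(\kappa f|Ef)\geq0\quad\text{for all }f\in\ccf(X^+)\cup\ccf(X^-).
\]
Two Green's functions define the same \emph{germ} if they agree on $X'\times X'$ for some collar $X'$. A germ is reflection positive if one of its representatives is.
\end{definition}

Reflection positivity means that the kernel $E(w_1,\bar w_2)$ is positive semidefinite on $X^+$ and on $X^-$.

\begin{lemma}\label{lem:E}
Let $E$ be a Green's function on $X$.
\begin{enumerate}
\item $E$ differs from any parametrix of $K$ by a smooth kernel. In particular $E:L^2_{\rm c}\to H^2_{\rm loc}$, and $E$ is smooth on $X^\pm\times X^\mp$. There, each of its derivatives is $O(|s_1s_2|^{-N})$ for some $N$, locally uniformly in $X\times X$.
\item Let $\chi\in\ccf(X)$, and set $h_\chi(w)=[E(w,\cdot),\chi]_\Sigma$ for $w\in X^+\cup X^-$. Then $\gamma^+h_\chi-\gamma^-h_\chi=\ii\gamma\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be a properly supported parametrix, with $\Pi K=1-S_1$ and $K\Pi=1-S_2$. Then $E=\Pi+S_1E=\Pi+ES_2$. Hence $E-\Pi=S_1\Pi+S_1ES_2$, which has a smooth kernel. The other claims in (1) are standard properties of pseudodifferential operators of order $-2$.

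Let $\chi^\pm=E(1_{X^\pm}K\chi)\in H^2_{\rm loc}$, so that $\chi^++\chi^-=\chi$. For $w\in X^\pm$ the function $E(w,\cdot)$ is a smooth solution near the closure of $X^\mp$. By \eqref{eq:green}, $h_\chi=\pm\ii\chi^\mp$ on $X^\pm$. The two one-sided traces of an $H^2_{\rm loc}$ function coincide, which gives (2).
\end{proof}

\subsection{Reflection positivity}
We now construct reflection positive Green's functions. As in \cite{GW}, we impose Dirichlet conditions on a thin collar. The positivity argument is a version for complex coefficients of the classical one, cf.~\cite{JR,GW}.

\begin{proposition}\label{prop:exist}
There exists a reflection positive Green's function.
\end{proposition}
\begin{proof}
For $u,v\in\ccf(X)$ we have $(v|Ku)=Q(v,u)$, where $Q=Q_++Q_-$ and
\[
Q_\pm(v,u)=\int_{X^\pm}\Big(a\,\p_s\bar v\,\p_su-\ii b\cdot(\p_s\bar v\,d_yu+\p_su\,d_y\bar v)+c(d_y\bar v,d_yu)+m\bar vu\Big).
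\]
The change of variable $s\mapsto-s$ gives $Q_+(\kappa v,\kappa u)=\overline{Q_-(u,v)}$.

Let the subscript $0$ denote values at $s=0$. Take $X=\{|s|<\epsilon(y)\}$, with $\epsilon>0$ continuous and so small that on $X$,
\[
\Re\mathsf k\geq\tfrac12\Re\mathsf k_0,\qquad |m|\leq|m_0|+1,\qquad \epsilon^2(|m_0|+2)\leq\tfrac14a_0 .
\]
For $u\in\ccf(X)$ and fixed $y$ we have $\int_0^{\epsilon}|u|^2ds\leq\epsilon^2\int_0^{\epsilon}|\p_su|^2ds$, and likewise for $s<0$. Therefore
\begin{equation}\label{eq:coer}
\Re Q_\pm(u,u)\geq\int_{X^\pm}\Big(\tfrac14a_0|\p_su|^2+\tfrac12c_0(d_y\bar u,d_yu)+|u|^2\Big).
\end{equation}

Let $X_j\Subset X$ be an increasing sequence of $\kappa$-invariant open sets which exhausts $X$. The form $Q$ is bounded and coercive on $H^1_0(X_j)$. By the Lax-Milgram theorem, for each $f\in L^2(X)$ there is a unique $u=E_jf\in H^1_0(X_j)$ such that $Q(v,u)=(v|f)$ for all $v\in H^1_0(X_j)$. By \eqref{eq:coer}, $E_j$ is a contraction on $L^2(X)$.

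Let $f\in\ccf(X^+)$. The function $v=1_{X^-}(\kappa u-u)$ belongs to $H^1_0(X_j)$, and $(v|f)=0$. Hence $Q_-(\kappa u,u)=Q_-(u,u)$, and
\[
\overline{(\kappa f|E_jf)}=Q(\kappa u,u)=2\Re Q_-(\kappa u,u)=2\Re Q_-(u,u)\geq0 .
\]
The case $f\in\ccf(X^-)$ is symmetric. Finally, for any $f\in\ccf(X)$ and $j$ large we have $E_jKf=f$, and $KE_jf=f$ on $X_j$. It follows that any weak operator limit point of $(E_j)$ is a reflection positive Green's function.
\end{proof}

\section{Wick rotation of solutions}\label{sec:sol}

\subsection{Boundary values of holomorphic functions}
Let $\cV$ be a collar of $V\subset M$. We write $F\in\mo^\pm(\cV)$ if $F\in C^\infty(\cV^\pm)$ is holomorphic in $z$ and \emph{temperate}. The latter means that on the intersection of $\cV^\pm$ with any compact subset of $\cV$, each derivative of $F$ is $O(|s|^{-N})$ for some $N$. We use the same definition for Hilbert space valued functions. Similarly, $\mo_2^\pm(\cV)$ is the space of smooth functions on $\cV^\pm\times\cV^\mp$, holomorphic in $(z_1,z_2)$, with such bounds in terms of $|s_1s_2|^{-N}$.

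Each $\varphi\in\ccf(V)$ is the restriction of some $\tilde\varphi\in\ccf(\cV)$ which is \emph{almost analytic}, i.e.~such that $\dbar\tilde\varphi$ vanishes to infinite order at $s=0$. By Stokes' formula, $F\in\mo^\pm(\cV)$ has a limit $\bv F\in\cD'(V)$ as $s\to0^\pm$, given by
\begin{equation}\label{eq:bv}
\langle\bv F,\varphi\rangle=\pm2\ii\int_{\cV^\pm}F\,\dbar\tilde\varphi\,dt\,ds\,dy .
\end{equation}
Applying this in both variables defines $\bv:\mo^\pm_2(\cV)\to\cD'(V\times V)$. A temperate holomorphic function on a rectangle $I+\ii\open{0,\epsilon}$ vanishes if its boundary value vanishes on an open subinterval \cite[Thm.~3.1.15]{H1}. Consequently $\bv$ is injective on all the above spaces. Moreover, $\bv\cL F=L\bv F$.

\subsection{A symmetric hyperbolic system}
Consider unknowns $W=(u,p,\sigma)$, where $u,p$ are scalars and $\sigma\in\cc T\Sigma$. They stand for $u$, $\p_zu$ and $b\,\p_zu+c\,d_yu$. On a collar where $c$ is invertible, we set
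\[
q=c^{-1}(\sigma-bp),\qquad \bA W=(u,\ ap-b\cdot q,\ q),
\]
\begin{equation}\label{eq:S0}
\cS_0W=\p_z(\bA W)-(0,\ \dv\sigma,\ d_yp)+(-p,\ mu,\ 0).
\end{equation}
In block form,
\[
\bA=\begin{pmatrix}1&0&0\\0&a+b\cdot c^{-1}b&-(c^{-1}b)^{\rm T}\\0&-c^{-1}b&c^{-1}\end{pmatrix}.
\]
This matrix is symmetric, holomorphic in $z$, and real at $s=0$. The point of this choice of unknowns is that the spatial part of the principal symbol of \eqref{eq:S0} is real symmetric for \emph{all} $z$. We define
\[
\cS=\cS_0+\overline{\bA}\,\dbar .
\]
Since $\bA\p_z+\overline\bA\dbar=\Re\bA\,\p_t+\Im\bA\,\p_s$, the principal part of $\cS$ has real symmetric coefficients.

In terms of $r=\log s$, the symbol of $\cS$ on the covector $\xi+\varrho\,dr$, with $\xi=\tau\,dt+\eta$, is the Hermitian form
\begin{equation}\label{eq:symb}
W\mapsto\overline W\cdot\big(\tau\Re\bA+\varrho\,s^{-1}\Im\bA\big)W-2\Re(\bar p\,\eta\cdot\sigma).
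\end{equation}
The function $s^{-1}\Im\bA$ is smooth up to $s=0$. Hence, over compact subsets of $M$, all $(t,y,r)$-derivatives of the coefficients of $\cS$ stay bounded as $r\to-\infty$. Let $\sS(\xi)$ be the form \eqref{eq:symb} for $s=0$ and $\varrho=0$.

\begin{lemma}\label{lem:dec}
If $\xi$ is timelike and $\xi(T)>0$, then $\sS(\xi)$ is positive definite.
\end{lemma}
\begin{proof}
Let $\zeta=p\,dt+q$. The map $(p,\sigma)\mapsto\zeta$ is bijective, and substituting $\sigma=bp+cq$ gives
\[
\sS(\xi)[W]=\xi(T)|u|^2+\xi(T)\,\fg(\bar\zeta,\zeta)-2\Re\big(\overline{\zeta(T)}\,\fg(\xi,\zeta)\big).
\]
The sum of the last two terms is $2\rho$ times the stress-energy tensor of a massless field with differential $\zeta$, evaluated on the future timelike vectors $T$ and $-g^{-1}\xi$. It is positive for $\zeta\neq0$ by the dominant energy condition.
\end{proof}

We will use the following result \cite[Sect.~5]{Ba}. Consider a first order system on a globally hyperbolic manifold. Suppose that its symbol is Hermitian, and positive definite on future timelike covectors. Then the Cauchy problem with smooth data on a smooth spacelike Cauchy surface has a unique smooth solution.

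\subsection{Continuation of solutions}
We first need a family of lens-shaped regions.

\begin{lemma}\label{lem:lens}
Let $\sC\subset M$ be compact. There exist open sets $M_\pm\supset\sC$ and $\phi_\pm\in C^\infty(M_\pm;\rr)$ such that $d\phi_\pm$ is timelike, $\pm T\phi_\pm>0$, $\phi_\pm\leq0$ on $\sC$, and the sets $\sC_\pm=\{\pm t\geq0,\ \phi_\pm\leq1\}$ are compact.
\end{lemma}
\begin{proof}
By time reversal it suffices to treat the $+$ case. Choose finitely many points $x_j$ such that $\sC\subset M_+=\bigcup_jI^-(x_j)$. This open set is causally convex, hence globally hyperbolic. By \cite{BS} it carries a smooth function $\phi_+$ with timelike differential, increasing towards the future, and tending to $+\infty$ along every causal curve which is future inextendible in $M_+$. Subtracting a constant, we get $\phi_+\leq0$ on $\sC$.

If $x\in\p M_+$ then $I^-(x)\subset M_+$, and a timelike curve ending at $x$ is future inextendible in $M_+$. So there is $x'\in I^-(x)$ with $\phi_+(x')>1$. Then $\phi_+>1$ on $I^+(x')\cap M_+$, and $I^+(x')$ is a neighborhood of $x$. Thus $\{\phi_+\leq1\}$ is closed in $M$, and $\sC_+$ is a closed subset of the compact set $\bigcup_jJ^-(x_j)\cap J^+(\Sigma)$.
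\end{proof}

\begin{proposition}\label{prop:cont}
For each collar $X$ of $\Sigma$ there is a collar $\cU$ of $M$, with $\cU\cap\{t=0\}\subset X$, such that the following holds. For every smooth solution of $Kv=0$ on $X^\pm$ there is a unique $\cW^\pm v\in C^\infty(\cU^\pm)$ which is holomorphic in $z$ and equals $v$ at $t=0$. It satisfies $\cL\cW^\pm v=0$.

Moreover, for each compact $\sC\subset\cU$ and each $k$, there are a compact $\sC'\subset X$ and constants $C,R,k'$ such that for $|\alpha|\leq k$ and $(x,s)\in\sC\cap\cU^\pm$,
\begin{equation}\label{eq:est}
|\p^\alpha\cW^\pm v(x,s)|\leq C|s|^{-k}\max_{|\alpha'|\leq k'}\ \sup_{\substack{(y',s')\in\sC'\\ e^{-R}\leq s'/s\leq e^R}}|\p^{\alpha'}v(y',s')| .
\end{equation}
\end{proposition}
\begin{proof}
We treat the $+$ case. The $-$ case follows by setting
\begin{equation}\label{eq:conj}
(\cW^-v)(\bar w)=\overline{(\cW^+\overline{\kappa v})(w)} .
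\end{equation}
Fix a box $B$. Let $\phi_\pm$ and $\sC_\pm$ be given by Lemma \ref{lem:lens} for $\overline B$, and let $V\Subset M$ be an open set containing $\sC_+\cup\sC_-$. Let $\epsilon>0$ be so small that $\cS$ is defined near $\overline V\times[0,\epsilon]$ and $(\overline V\cap\Sigma)\times[0,\epsilon]\subset X$. We work on
\[
\widetilde V=V\times\{r<\log\epsilon\},\qquad \widetilde\Sigma=\widetilde V\cap\{t=0\}.
\]

\emph{Step 1: an auxiliary metric.} Let $\nu^2=-g(T,T)$, $\nu>0$, and $\theta=-\nu^{-2}gT$, so that $\theta(T)=1$. Decompose covectors as $\xi=\tau\theta+\xi'$ with $\xi'(T)=0$. Then $g^{-1}(\xi,\xi)=-\nu^{-2}\tau^2+|\xi'|^2$. The covector $\nu|\xi'|\theta+\xi'$ is null or zero, so Lemma \ref{lem:dec} implies
\begin{equation}\label{eq:lower}
\sS(\xi)\geq(\tau-\nu|\xi'|)\,\sS(\theta),\qquad \sS(\theta)>0 .
\end{equation}
Define a Lorentzian metric $\tilde g$ on $\widetilde V$, time oriented by $T$, by
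\[
\tilde g^{-1}(\xi+\varrho\,dr,\xi+\varrho\,dr)=-(1-\delta)^2\nu^{-2}\tau^2+|\xi'|^2+\lambda^2\varrho^2 .
\]
Fix $\delta>0$ so small that $d\phi_\pm$ is $\tilde g$-timelike over $\sC_\pm$, and $dt$ is $\tilde g$-timelike over $\overline V\cap\Sigma$. This choice does not depend on $\lambda$ or $\epsilon$.

If $\xi+\varrho\,dr$ is $\tilde g$-timelike with $\tau>0$, then $\tau-\nu|\xi'|\geq\delta\tau$ and $|\varrho|\leq\tau/(\nu\lambda)$. The symbol \eqref{eq:symb} equals $\sS(\xi)+O(s)\tau+O(1)\varrho$, uniformly over $V$. By \eqref{eq:lower} it is bounded from below by
\[
(\delta-C\epsilon-C\lambda^{-1})\,\tau\,\sS(\theta).
\]
We fix $\lambda$ and decrease $\epsilon$ so that the first factor is at least $\delta/2$. Then $\cS$ is symmetric hyperbolic on $(\widetilde V,\tilde g)$. Taking the covector $dt$, we see in particular that $\Re\bA>0$ on $\widetilde\Sigma$.

\emph{Step 2: the domain of dependence.} A future directed causal curve can cross the spacelike hypersurface $\widetilde\Sigma$ only from $t<0$ to $t>0$, so $\widetilde\Sigma$ is acausal. Its domain of dependence $D$ is therefore open and globally hyperbolic, with Cauchy surface $\widetilde\Sigma$ \cite[Ch.~14]{ON}. For $r_0\in\rr$ let
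\[
\psi_\pm=\phi_\pm+\beta\big(1+(r-r_0)^2\big)^{1/2},\qquad \Omega_\pm=\{\pm t\geq0,\ \psi_\pm\leq1\}.
\]
Here $0<\beta\leq\frac12$ is fixed so small that $d\psi_\pm$ is timelike over $\sC_\pm$, uniformly in $r$ and $r_0$. Since $\phi_\pm$ is bounded on $\sC_\pm$, there is an $R$ independent of $r_0$ such that $\Omega_\pm\subset\sC_\pm\times[r_0-R,r_0+R]$. If $r_0<\log\epsilon-R$, the sets $\Omega_\pm$ are thus compact subsets of $\widetilde V$.

A past directed causal curve starting in $\Omega_+$ remains in $\Omega_+$ until it meets $\widetilde\Sigma$, because $\psi_+$ decreases along it. The Riemannian length of its portion in $\Omega_+$ is bounded by a constant times the oscillation of $\psi_+$. So if the curve is past inextendible, it must meet $\widetilde\Sigma$. Hence $\Omega_+\subset D$, and likewise $\Omega_-\subset D$. As $\psi_\pm\leq\frac12$ on $\overline B\times\{r_0\}$, we obtain
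\[
B\times\{0<s<\epsilon_B\}\subset D,\qquad \epsilon_B=e^{-R}\epsilon .
\]

\emph{Step 3: holomorphy.} Let $W=(u,p,\sigma)\in C^\infty(D)$ be the solution of
\[
\cS W=0,\qquad W|_{\widetilde\Sigma}=\big(v,\ -\ii\p_sv,\ -\ii b\,\p_sv+c\,d_yv\big).
\]
Since $Kv=0$, these data satisfy the system $\cS_0W=0$ with $\p_z$ replaced by $-\ii\p_s$. Now $\p_z=\dbar-\ii\p_s$ and $\dbar\bA=0$. Thus on $\widetilde\Sigma$ we have $\cS_0W=\bA\,\dbar W$, and
\[
0=\cS W=2\Re\bA\ \dbar W .
\]
So $\dbar W=0$ on $\widetilde\Sigma$. On the other hand $\dbar$ commutes with $\cS_0$, and therefore
\[
\big(\cS+(\dbar\overline\bA)\big)\,\dbar W=0\quad\text{on }D.
\]
This system has the same principal part as $\cS$. By uniqueness $\dbar W=0$ on $D$, and consequently $\cS_0W=0$.

The first and third components of \eqref{eq:S0} give $p=\p_zu$ and $\p_t(q-d_yu)=\p_z(q-d_yu)=0$. Since $q=d_yu$ at $t=0$, this identity holds on $B\times\open{0,\epsilon_B}$. The second component of \eqref{eq:S0} then reads $\cL u=0$.

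\emph{Step 4: estimates.} For $\ell>0$ let $\varpi=(1-\psi_+)e^{-\ell\psi_+}$ on $\Omega_+$. Then $d\varpi=-\varpi'd\psi_+$ with $\varpi'\geq\ell\varpi$, and the symbol of $\cS$ on $d\psi_+$ is uniformly positive. Integrating $2\Re(\varpi\overline Z\cdot\cS Z)$ by parts with respect to $dt\,dy\,dr$, we get for any smooth $Z$
\[
\ell\int_{\Omega_+}\varpi|Z|^2\leq C\int_{\Omega_+\cap\widetilde\Sigma}\varpi|Z|^2+C\int_{\Omega_+}\varpi\big(|Z|^2+|\cS Z|^2\big).
\]
The constant $C$ is independent of $\ell$ and $r_0$, because the coefficients of $\cS$ have bounded derivatives in $(t,y,r)$.

We apply this to all derivatives of $W$ of order at most $l$. (They are taken covariantly, along $\p_t$, $\p_r$ and finitely many vector fields spanning $T\Sigma$ over the projection of $\overline V$.) The commutators with $\cS$ have order at most $l$ and bounded coefficients, so they are absorbed by taking $\ell$ large. On $\widetilde\Sigma$, the equation expresses $t$-derivatives of $W$ through $(y,r)$-derivatives, since $\Re\bA$ is uniformly positive there. Hence the $H^l$ norm of $W$ on $\Omega_+\cap\{\psi_+\leq\frac34\}$ is bounded by the $C^{l+1}$ norm of $v$ on $\Omega_+\cap\widetilde\Sigma$, in the variables $(y,r)$ and uniformly in $r_0$. The same holds on $\Omega_-$. The Sobolev embedding at the points of $B\times\{r_0\}$, together with $\p_s=s^{-1}\p_r$, yields \eqref{eq:est} on $B\times\open{0,\epsilon_B}$.

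\emph{Step 5: gluing.} Let $\cU=\bigcup_BB\times\open{-\epsilon_B,\epsilon_B}$. For fixed $y$, each of the sets $B\times\open{0,\epsilon_B}$ is either empty or a rectangle in $\cc$ which meets the imaginary axis, and so is the intersection of any two of them. By the identity theorem, the functions $u$ constructed above are unique and agree on overlaps.
\end{proof}

\section{Wick rotation in two time variables}\label{sec:two}

\subsection{Holomorphic two-point functions}
We denote by $L_j$, $\cL_j$, $\pi_j$, $\gamma_j$ the operators acting in the $j$-th variable.

\begin{definition}\label{def:pair}
A \emph{CCR pair} is a pair $\Lambda^\pm\in\cD'(M\times M)$ such that $L_1\Lambda^\pm=L_2\Lambda^\pm=0$ and $\Lambda^+-\Lambda^-=\ii G$. It is a pair of \emph{two-point functions} if in addition $\Lambda^\pm\geq0$. It is \emph{$T$-holomorphic} if $\Lambda^\pm=\bv F^\pm$ with $F^\pm\in\mo_2^\pm(\cU)$, for some collar $\cU$ of $M$.
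\end{definition}

The definition does not involve Hypothesis \ref{hyp}. Under that hypothesis, injectivity of $\bv$ implies $\cL_1F^\pm=\cL_2F^\pm=0$.

\begin{lemma}\label{lem:corner}
Let $F\in\mo_2^\pm(\cU)$ satisfy $\cL_1F=\cL_2F=0$. For $j=1,2$ let $Y_j\Subset\Sigma$ be open and $r_j>0$ be such that $\{|t|,|s|\leq r_j\}\times\overline{Y_j}\subset\cU\cap\{a\neq0\}$. Then for $\varphi\in\ccf(Y_1\times Y_2)$, the function
\[
(z_1,z_2)\mapsto\int F(z_1,y_1,z_2,y_2)\,\varphi(y_1,y_2)\,dy_1dy_2
\]
extends smoothly to $\{|t_j|,|s_j|\leq r_j,\ \pm s_1\geq0,\ \pm s_2\leq0\}$. Each of its derivatives is bounded by some $C^l$ norm of $\varphi$.
\end{lemma}
\begin{proof}
Let $Z=(F,\pi_1F,\pi_2F,\pi_1\pi_2F)$. Since $a\neq0$, the equations can be solved for $\p_{z_j}Z$. By induction, $\p_{z_1}^{k_1}\p_{z_2}^{k_2}Z=\mathcal P_{k_1k_2}Z$, where $\mathcal P_{k_1k_2}$ is a differential operator in $(y_1,y_2)$ with coefficients smooth up to $s_j=0$. We move $\mathcal P_{k_1k_2}$ onto $\varphi$. This shows that all derivatives of our function are $O(\|\varphi\|_{C^l}|s_1s_2|^{-N})$, where $l$ depends on the derivative but $N$ does not. Integrating $N+1$ times in $s_1$ and in $s_2$ gives the claim.
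\end{proof}

The next lemma transfers positivity between the boundary and the interior. It holds equally with $+$ replaced by $-$.

\begin{lemma}\label{lem:pos}
Let $\cV$ be a collar of $V\subset M$, let $F\in\mo_2^+(\cV)$ and $\Lambda=\bv F$.
\begin{enumerate}
\item $\Lambda\geq0$ if and only if the kernel $F(w_1,\bar w_2)$ is positive semidefinite on $\cV^+$.
\item Suppose that $\langle\Lambda,\varphi_1\otimes\overline{\varphi_2}\rangle=(\Phi\varphi_2|\Phi\varphi_1)$ for a linear map $\Phi$ from $\ccf(V)$ to a Hilbert space $\cH$. Then $\Phi=\bv\Psi$ for a unique $\Psi\in\mo^+(\cV;\cH)$, and $F(w_1,\bar w_2)=(\Psi(w_2)|\Psi(w_1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:bv}, for any almost analytic $\tilde\varphi\in\ccf(\cV)$ with restriction $\varphi$ to $V$,
\[
\langle\Lambda,\varphi\otimes\bar\varphi\rangle=4\int_{\cV^+\times\cV^+}F(w_1,\bar w_2)\,\dbar\tilde\varphi(w_1)\,\overline{\dbar\tilde\varphi(w_2)} .
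\]
This proves the `if' part of (1).

Conversely, let $\Lambda\geq0$. Any finite subset of $\cV^+$ lies in a collar $\cV_1\Subset\cV$ of some $V_1\Subset V$. For $N$ large, the kernel $s_1^NF(w_1,\bar w_2)s_2^N$ defines a bounded form on $L^2(\cV_1^+)$. This form is non-negative on the functions $s^{-N}\dbar\tilde\varphi$, with $\tilde\varphi\in\ccf(\cV_1)$ almost analytic.

These functions are dense. Indeed, suppose that $h\in L^2(\cV_1^+)$ annihilates them, and take $\tilde\varphi$ of the form $\varphi'(z)\varphi''(y)$, supported in a product subset of $\cV_1$. Then $s^{-N}\int h\varphi''dy$ is holomorphic in $z$. It is temperate by the mean value inequality, and has zero boundary value by \eqref{eq:bv}. So it vanishes, and $h=0$. Thus the form is non-negative on $L^2(\cV^+_1)$, and its continuous kernel is positive semidefinite.

For (2), by (1) we can write $F(w_1,\bar w_2)=(\Psi'(w_2)|\Psi'(w_1))$, where $\Psi'$ has total range in some Hilbert space $\cH'$. Since the kernel is smooth, so is $\Psi'$, and the norms of its derivatives are computed from derivatives of the kernel on the diagonal. Hence $\Psi'\in\mo^+(\cV;\cH')$. The range of $\bv\Psi'$ is dense in $\cH'$, because $\bv(e|\Psi')=0$ implies $(e|\Psi')=0$. As $\bv\Psi'$ and $\Phi$ have the same scalar products, there is an isometry $\cH'\to\cH$ mapping the first to the second. We let $\Psi$ be the image of $\Psi'$.
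\end{proof}

\subsection{The correspondence}
We will use the following form of the edge-of-the-wedge theorem \cite{Ru}. There is an absolute constant $\varepsilon_0\in\open{0,1}$ with the following property. Let $f$ be holomorphic on the two wedges
\[
\{|t_1|,|t_2|<1,\ 0<\pm s_1<1,\ 0<\mp s_2<1\},
\]
and continuous on their union with their common edge. Then $f$ extends holomorphically to $\{|z_1|,|z_2|<\varepsilon_0\}$, and the extension is bounded by $\sup|f|$.

\begin{theorem}\label{thm:main}
Consider the setup of Subsection \ref{ss:setup}, and assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item For each collar $X$ of $\Sigma$ there is a collar $\cU$ of $M$ such that, for every Green's function $E$ on $X$, there are unique $F^\pm\in\mo_2^\pm(\cU)$ with
\[
F^\pm=E\quad\text{on }(\cU^\pm\times\cU^\mp)\cap\{t_1=t_2=0\}.
\]
The boundary values $\Lambda^\pm=\bv F^\pm\in\cD'(M\times M)$ form a CCR pair.
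\item The map $E\mapsto\Lambda^\pm$ is a bijection from germs of Green's functions onto $T$-holomorphic CCR pairs.
\item $\Lambda^\pm$ is a pair of two-point functions if and only if the germ of $E$ is reflection positive.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\cU$ be as in Proposition \ref{prop:cont}. On $X^\pm\times X^\mp$ the function $E$ is smooth and is annihilated by $K$ in each variable. By \eqref{eq:est}, $\cW^\pm$ is continuous from $\ker K\subset C^\infty(X^\pm)$ to $C^\infty(\cU^\pm)$. It therefore preserves smooth dependence on parameters and commutes with differentiation in them. We can thus apply $\cW^\pm$ to $E$ in the first variable, and then $\cW^\mp$ in the second.

The result $F^\pm$ is smooth, holomorphic in $(z_1,z_2)$, and annihilated by $\cL_1$ and $\cL_2$. It is temperate by \eqref{eq:est} and Lemma \ref{lem:E}(1). Hence $\Lambda^\pm=\bv F^\pm$ are bi-solutions. Uniqueness follows as in Step 5 above. The same argument shows that $\Lambda^\pm$ depends only on the germ of $E$.

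By Lemma \ref{lem:corner}, the Cauchy data $\gamma_1\gamma_2\Lambda^\pm$ are the limits in $\cD'(\Sigma\times\Sigma)$ of $(E,\pi_1E,\pi_2E,\pi_1\pi_2E)$ as $s_2\to0^\mp$ and then $s_1\to0^\pm$. Taking the bracket in the second variable, we obtain $\gamma_1[\Lambda^\pm,\chi]_\Sigma=\gamma^\pm h_\chi$. By Lemma \ref{lem:E}(2),
\[
\gamma_1[\Lambda^+-\Lambda^-,\chi]_\Sigma=\ii\gamma\chi=\gamma_1[\ii G,\chi]_\Sigma .
\]
These expressions depend on $\chi$ only through $\gamma\chi$, which is an arbitrary element of $\ccf(\Sigma)^2$. So the bi-solutions $\Lambda^+-\Lambda^-$ and $\ii G$ have the same Cauchy data, and they are equal.

(2) Suppose that $E$ and $E'$ give the same $\Lambda^+$. Since $\bv$ is injective, $E=E'$ on $X^+\times X^-$ for some collar $X$. The difference $E-E'$ is smooth by Lemma \ref{lem:E}(1), and it is annihilated by $K$ in each variable. Applying Lemma \ref{lem:ucp} in each variable shows that it vanishes on $X\times X$. This proves injectivity.

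Now let $\Lambda^\pm=\bv F^\pm$ be a $T$-holomorphic CCR pair. Let $E_0$ be the Green's function from Proposition \ref{prop:exist}, with associated $F_0^\pm$ and $\Lambda_0^\pm$. The functions $F^+-F_0^+$ and $F^--F_0^-$ have the same boundary value
\[
\Delta=\Lambda^+-\Lambda_0^+=\Lambda^--\Lambda_0^- .
\]
Cover $\Sigma$ by open sets $Y_j\Subset\Sigma$, with radii $r_j$ as in Lemma \ref{lem:corner} for a collar on which all four functions are defined. For $\varphi\in\ccf(Y_j\times Y_k)$, pair $F^\pm-F_0^\pm$ with $\varphi$ and rescale $z_1$ by $r_j$ and $z_2$ by $r_k$. By Lemma \ref{lem:corner}, the edge-of-the-wedge theorem applies. It gives a holomorphic function on $\{|z_1|<\varepsilon_0r_j,\ |z_2|<\varepsilon_0r_k\}$, linear in $\varphi$ and bounded by a $C^l$ norm of $\varphi$.

We thus get $\cD'(Y_j\times Y_k)$-valued holomorphic extensions of $\Delta$. They agree on overlaps and are annihilated by $\cL_1$ and $\cL_2$, because this is true for real $z_1,z_2$. Since the two variables were rescaled separately, their restrictions to $t_1=t_2=0$ define a distribution $\Delta_X$ on the whole product $X\times X$, where
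\[
X=\bigcup_jY_j\times\{|s|<\varepsilon_0r_j\}.
\]
It is annihilated by $K$ in each variable. After shrinking $X$ if necessary, $E=E_0+\Delta_X$ is a Green's function, equal to $F^\pm$ on $X^\pm\times X^\mp$. By the identity theorem, the pair associated with $E$ is $\Lambda^\pm$.

(3) If $\Lambda^\pm\geq0$, then $F^\pm(w_1,\bar w_2)$ is positive semidefinite on $\cU^\pm$ by Lemma \ref{lem:pos}. Restricting to $t_1=t_2=0$ shows that $E$ is reflection positive on $\cU\cap\{t=0\}$.

Conversely, let $E$ be reflection positive on $X$. For $w\in\cU^+$, the Hahn-Banach theorem gives $\ell_w\in\mathcal E'(X^+)$ such that $\cW^+v(w)=\langle\ell_w,v\rangle$ for all solutions $v$. By \eqref{eq:conj},
\[
F^+(w_1,\bar w_2)=\big\langle\ell_{w_1}\otimes\overline{\ell_{w_2}},\,E'\big\rangle,\qquad E'(w_1',w_2')=E(w_1',\overline{w_2'}).
\]
The kernel $E'$ is smooth and positive semidefinite on $X^+$, so $F^+(w_1,\bar w_2)$ is positive semidefinite. By Lemma \ref{lem:pos}, $\Lambda^+\geq0$. The proof for $\Lambda^-$ is the same.
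\end{proof}

\begin{remark}
The ellipticity hypothesis of \cite{Wr} implies $c>0$ on $\Sigma$. Hence $\p_t$ is timelike on a globally hyperbolic neighborhood of $\Sigma$, to which the theorem applies. The Euclidean operator of \cite{Wr} is $\rho(\ii s,y)^{-1}K$, and the kernel of its inverse with respect to $\rho(\ii s,y)\,ds\,dy$ is a Green's function in our sense. By uniqueness of analytic continuation, the two-point functions constructed there from Calder\'on operators coincide with those of Theorem \ref{thm:main}.
\end{remark}

\section{Hadamard condition and Reeh-Schlieder property}\label{sec:states}

\subsection{Wave front sets}
We write $\tau_j=\xi_j(T)$ for covectors $(\xi_1,\xi_2)$ on $M\times M$. Let $\cN^\pm$ be the set of non-zero null covectors $\xi$ with $\pm\xi(T)>0$. The two results of this subsection do not use Hypothesis \ref{hyp}. The first one is the classical argument of \cite[Thm.~8.4.8]{H1}, carried out in one variable only.

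\begin{lemma}\label{lem:wf}
If $F\in\mo_2^\pm(\cU)$, then $\WF(\bv F)\subset\{\pm\tau_1\geq0,\ \pm\tau_2\leq0\}$. If $\Sigma$ is a real analytic manifold, the same holds for the analytic wave front set $\WFA(\bv F)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to exclude $\tau_1<0$ in the $+$ case. We work in a chart, with $\xi=(\tau_1,\eta_1,\xi_2)$. Let $\chi'(y_1,x_2)$ be a cutoff, and let $f_\xi(z_1)$ be the pairing of $\chi'e^{-\ii(\eta_1y_1+\xi_2x_2)}$ with the boundary value of $F$ in the second variable. Then $|f_\xi(t+\ii s)|\leq C\langle\xi\rangle^Ns^{-N}$ for $0<s\leq\epsilon$.

Take a bounded sequence $\chi_k$ in $\ccf(\rr)$, equal to $1$ on a fixed interval around the point considered, such that $|\chi_k^{(j)}|\leq(Ck)^j$ for $j\leq k+1$ (see \cite[Lem.~8.4.4]{H1}). The function $\tilde\chi_k=\sum_{j\leq k}\chi_k^{(j)}(t)(\ii s)^j/j!$ satisfies $|\tilde\chi_k|\leq C^k$ and $|\dbar\tilde\chi_k|\leq C^{k+1}s^k$. We apply Stokes' formula to $\tilde\chi_kf_\xi e^{-\ii z\tau_1}$ on $\{0<s<\epsilon\}$. For $\tau_1\leq-1$ and $k>N$, it bounds the Fourier transform of $\chi_k\chi'\bv F$ by
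\[
C^{k+1}\langle\xi\rangle^N\Big(e^{\epsilon\tau_1}+\int_0^\infty s^{k-N}e^{s\tau_1}ds\Big)\leq C_1^{k+1}k!\,\langle\xi\rangle^N|\tau_1|^{N-k}.
\]
Hence covectors with $\tau_1<0$ do not belong to the analytic wave front set in this chart. The latter contains the smooth wave front set.
\end{proof}

\begin{proposition}\label{prop:had}
Every $T$-holomorphic CCR pair satisfies the Hadamard condition $\WF(\Lambda^\pm)\subset\cN^\pm\times\cN^\mp$. In particular $\Lambda^\pm:\ccf(M)\to C^\infty(M)$.
\end{proposition}
\begin{proof}
If $(\xi_1,\xi_2)\in\WF(\Lambda^\pm)$, then each $\xi_j$ is null or zero by microlocal ellipticity. As $T$ is timelike, Lemma \ref{lem:wf} gives $\xi_1\in\cN^\pm\cup\{0\}$ and $\xi_2\in\cN^\mp\cup\{0\}$. So $\WF(\Lambda^+)$ and $\WF(\Lambda^-)$ are disjoint, and both are contained in $\WF(G)$. The latter contains no point with $\xi_1=0$ or $\xi_2=0$ \cite[Sect.~6.5]{DH}.
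\end{proof}

\subsection{Properties of the states}
A pair of two-point functions defines a gauge-invariant quasi-free state of the charged field, see \cite[Sect.~2]{GW}. The state has the \emph{Reeh-Schlieder property} if, for every non-empty open $O\subset M$, its GNS vector is cyclic for the fields smeared in $O$. We denote by $\Phi^\pm:\ccf(M)\to\cH^\pm$ the maps with dense range such that $\langle\Lambda^\pm,\varphi_1\otimes\overline{\varphi_2}\rangle=(\Phi^\pm\varphi_2|\Phi^\pm\varphi_1)$. By Lemma \ref{lem:pos}, a pair of two-point functions is $T$-holomorphic if and only if
\begin{equation}\label{eq:Psi}
\Phi^\pm=\bv\Psi^\pm,\qquad \Psi^\pm\in\mo^\pm(\cU;\cH^\pm),
\end{equation}
for some collar $\cU$ of $M$.

\begin{theorem}\label{thm:states}
Assume Hypothesis \ref{hyp}. Every $T$-holomorphic pair of two-point functions defines a Hadamard state with the Reeh-Schlieder property. There exists such a pair for which the state is pure.
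\end{theorem}
\begin{proof}
The Hadamard condition is Proposition \ref{prop:had}. Let $e\in\cH^+$ be orthogonal to $\Phi^+\ccf(O)$, and let $f=(e|\Psi^+)\in\mo^+(\cU)$. Then $\cL f=0$, and $\bv f=0$ on $O$. Choose a box $I\times Y$ and a non-empty open interval $I'\subset I$ such that $I'\times Y\subset O$. Then $f=0$ on $I\times Y\times\open{0,\epsilon}$ for small $\epsilon$.

For a small collar $X$ of $\Sigma$, the solution $f|_{t=0}$ of $Kv=0$ thus vanishes on an open subset of the connected set $X^+$. By Lemma \ref{lem:ucp} it vanishes on $X^+$. By the identity theorem, $f=0$ on $B\times\open{0,\epsilon}$ for every box $B$ and small enough $\epsilon$. Hence $\bv f=0$ on $M$, and $e=0$. So $\Phi^+\ccf(O)$ is dense in $\cH^+$, and in the same way $\Phi^-\ccf(O)$ is dense in $\cH^-$.

The GNS space is the bosonic Fock space over $\cH^+\oplus\cH^-$, up to complex conjugation of the summands. Wick-ordered products of fields smeared in $O$ are polynomials in these fields. Applied to the GNS vector, they give all symmetrized tensor products of vectors from the two dense subspaces. This proves the Reeh-Schlieder property.

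By Proposition \ref{prop:exist} and Theorem \ref{thm:main}, a $T$-holomorphic pair of two-point functions $\Lambda^\pm$ exists. We purify it in the standard way. On the Hilbert space defined by the form $\Lambda^++\Lambda^-$, the form $\ii G$ is represented by a self-adjoint contraction $J$, and $\Lambda^\pm$ by $\frac12(1\pm J)$. Let $\Lambda_{\rm p}^\pm$ be the forms represented by $\frac12(|J|\pm J)$. Then $\Lambda^+_{\rm p}-\Lambda^-_{\rm p}=\ii G$ and $0\leq\Lambda^\pm_{\rm p}\leq\Lambda^\pm$, so $\Lambda_{\rm p}^\pm$ is a pair of two-point functions. The same inequality shows that $\Phi^\pm_{\rm p}$ is the composition of $\Phi^\pm$ with a contraction. Hence \eqref{eq:Psi} holds for $\Phi_{\rm p}^\pm$. Finally, since $J=|J|\operatorname{sgn}J$, we have
\[
(u|(\Lambda_{\rm p}^++\Lambda_{\rm p}^-)u)=\sup_{v:\,Gv\neq0}\frac{|(u|Gv)|^2}{(v|(\Lambda_{\rm p}^++\Lambda_{\rm p}^-)v)},\qquad u\in\ccf(M),
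\]
where $(\cdot|\cdot)$ is the scalar product of $L^2(M,d{\rm vol}_g)$. This identity characterizes pure states \cite[Sect.~2.1]{GW}.
\end{proof}

\subsection{The analytic case}
Recall that the analytic Hadamard condition reads $\WFA(\Lambda^\pm)\subset\cN^\pm\times\cN^\mp$.

\begin{theorem}\label{thm:analytic}
Suppose that $M,g,\mu,T$ and $\Sigma$ are real analytic. A pair of two-point functions satisfies the analytic Hadamard condition if and only if it is $T$-holomorphic. In particular, every such pair is the Wick rotation of a unique germ of reflection positive Green's function.
\end{theorem}
\begin{proof}
Hypothesis \ref{hyp} holds, so there is a $T$-holomorphic pair of two-point functions. By the main theorem of \cite{GW}, there is also an analytic Hadamard pair. Let $\Lambda_0^\pm=\bv F_0^\pm$ be any pair of the first kind, and $\Lambda_1^\pm$ any pair of the second kind. Set
\[
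\Delta=\Lambda_1^+-\Lambda_0^+=\Lambda_1^--\Lambda_0^- .
\]
By Lemma \ref{lem:wf} and these two expressions, $\tau_1=\tau_2=0$ on $\WFA(\Delta)$. As $\Delta$ is a bi-solution, $\xi_1$ and $\xi_2$ are null or zero there \cite[Thm.~8.6.1]{H1}. Since $T$ is timelike, $\WFA(\Delta)$ is empty, i.e.~$\Delta$ is real analytic. It follows that $\Lambda_0^\pm$ is analytic Hadamard.

It also follows that each point of $M$ has a neighborhood $V$, with a collar $\cV$, such that $\Delta$ extends to $\cV\times\cV$ smoothly and holomorphically in $(z_1,z_2)$. Then $\Lambda_1^\pm=\bv(F_0^\pm+\Delta)$ on $V\times V$. Let $\Phi^\pm_1$ be the maps associated with $\Lambda_1^\pm$. By Lemma \ref{lem:pos}(2), the restriction of $\Phi_1^\pm$ to $\ccf(V)$ is the boundary value of an element of $\mo^\pm(\cV;\cH_1^\pm)$. These functions agree on overlaps, because $\bv$ is injective. So \eqref{eq:Psi} holds on the union of the collars $\cV$, and $\Lambda_1^\pm$ is $T$-holomorphic.
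\end{proof}

\section{Necessity of the hypotheses}\label{sec:nec}

We no longer assume Hypothesis \ref{hyp}. The idea is that the coefficients of $L$ can be recovered algebraically from finitely many solutions of the form $\Lambda^+f$.

\subsection{High frequency solutions}
Let $\xi$ be a non-zero null covector at $x_0\in M$, with $\xi(T)>0$. Consider a thin slab around a spacelike Cauchy surface $\Sigma'\ni x_0$. The usual geometric optics construction gives functions
\[
u_\lambda=e^{\ii\lambda\phi}\mathsf a_\lambda,\qquad Pu_\lambda=O(\lambda^{-\infty})\ \text{ in }C^\infty\text{ as }\lambda\to+\infty,
\]
on this slab. Here $\phi$ is real, $d\phi$ is null, $d\phi(x_0)=\xi$, and $\mathsf a_\lambda$ is bounded in $C^\infty$ with $\mathsf a_\lambda(x_0)=1$. The amplitudes are supported in a narrow tube around the ray through $x_0$, on which $T\phi>0$. Let $\chi$ be a smooth real function which passes from $0$ to $1$ across the slab, and let $f_\lambda=[P,\chi]u_\lambda\in\ccf(M)$. Then, in the slab,
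\begin{equation}\label{eq:wkb}
Gf_\lambda=u_\lambda+O(\lambda^{-\infty})\quad\text{in }C^\infty .
\end{equation}

\subsection{Analyticity in time}

\begin{theorem}\label{thm:nec}
If there exists a $T$-holomorphic CCR pair, then Hypothesis \ref{hyp} holds.
\end{theorem}
\begin{proof}
Fix $x_0=(t_0,y_0)$, and a chart around $y_0$. We may assume that $dy$ is the Lebesgue measure of this chart. By Proposition \ref{prop:had}, the space $\mathscr R=\Lambda^+\ccf(M)$ consists of smooth solutions.

\emph{Step 1: the $2$-jets at $x_0$ of elements of $\mathscr R$ fill the hyperplane $\{Lu(x_0)=0\}$.} Let $\xi\in\cN^+$ be based at $x_0$, and let $f_\lambda$ be as above. Since $-d\phi\in\cN^-$ and $\WF(\Lambda^-)\subset\cN^-\times\cN^+$, we have $\Lambda^-f_\lambda=O(\lambda^{-\infty})$ in $C^\infty$. By \eqref{eq:wkb}, $\Lambda^+f_\lambda=\ii u_\lambda+O(\lambda^{-\infty})$ near $x_0$.

Let $D$ be a differential operator with constant coefficients, of order at most $2$, such that $Du(x_0)=0$ for all $u\in\mathscr R$. Taking $u=\Lambda^+f_\lambda$ and $\lambda\to\infty$, we see that the principal symbol of $D$ vanishes on the half-cone $\cN^+$ at $x_0$. A quadratic form which vanishes on this half-cone is a multiple of $g^{-1}(x_0)$, and a linear form or a constant which does so is zero. Subtracting from $D$ a multiple of $L$ frozen at $x_0$, and repeating the argument, we conclude that $D$ is such a multiple. This proves the claim.

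\emph{Step 2: each $u\in\mathscr R$ has an extension to $\{s\geq0\}$ near $x_0$ which is smooth up to $s=0$ and holomorphic in $z$.} By \eqref{eq:bv} in the second variable, $u=\bv F$ for some $F\in\mo^+(\cU)$. Let $\tilde\chi(z)$ be an almost analytic cutoff, equal to $1$ near $t_0$. For $z$ near $t_0$ with $s>0$, the Cauchy-Pompeiu formula gives
\[
F(z,y)=\frac1{2\pi\ii}\int_\rr\frac{\tilde\chi(t')u(t',y)}{t'-z}\,dt'+\frac1\pi\int_{s'>0}\frac{F(z',y)\,\dbar\tilde\chi(z')}{z-z'}\,dt'ds' .
\]
The first term is smooth up to $s=0$ because $u$ is smooth. The second term is smooth near $x_0$, because $F$ is temperate, while $\dbar\tilde\chi$ vanishes near $t_0$ and to infinite order at $s'=0$.

\emph{Step 3: recovery of the coefficients.} Let $h=c^{11}>0$, and write
\[
h^{-1}L=-\p_{y^1}^2+\sum_{\alpha\in\mathcal A}l_\alpha\p^\alpha,
\]
where $\mathcal A$ is the set of the other multi-indices of length at most $2$. By Step 1 there are $u_i\in\mathscr R$, $i\in\mathcal A$, such that the matrix $(\p^\alpha u_i(x_0))$ is invertible. Near $x_0$, Cramer's rule applied to the equations $Lu_i=0$ expresses each $l_\alpha$ as a quotient of polynomials in derivatives of the $u_i$, with non-vanishing denominator. By Step 2, $l_\alpha$ extends to $\{s\geq0\}$, smoothly and holomorphically in $z$. It is real on $M$, so by Schwarz reflection it is analytic in $t$ near $x_0$.

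Thus $H=h^{-1}\fg$ and $h^{-1}m$ are analytic in $t$, and so are the functions
\[
h^{-1}\p_j\fg^{jk}=\p_jH^{jk}+H^{jk}\p_j\log h,
\]
where $j,k$ run over all spacetime indices. As $H$ is invertible, $\p_t\log h$ is analytic in $t$. Integrating from $t_0$, we find that $h$ is analytic in $t$, and therefore so are $\fg$ and $m$.
\end{proof}

\subsection{The causal character of $T$}
Definition \ref{def:pair}, Lemma \ref{lem:wf} and \eqref{eq:wkb} make sense and remain valid whenever $M$ is an open subset of $\rr\times\Sigma$ and $T=\p_t$, whether or not $T$ is timelike.

\begin{proposition}
In this more general situation, if $T$ is spacelike at some point, then there is no $T$-holomorphic pair of two-point functions.
\end{proposition}
\begin{proof}
Suppose that $T$ is spacelike at $x_0$ and that $\Lambda^\pm$ is such a pair. Let $\mathbf n$ be the future unit normal of $\Sigma'$. There is a null covector $\xi$ at $x_0$ with $\xi(T)>0$ and $\xi(\mathbf n)<0$. Let $f_\lambda$ be the associated family. Since $T\phi>0$, Lemma \ref{lem:wf} gives $(f_\lambda|\Lambda^-f_\lambda)=O(\lambda^{-\infty})$. By \eqref{eq:wkb} and Green's formula,
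\[
(f_\lambda|\Lambda^+f_\lambda)=(f_\lambda|\ii Gf_\lambda)+O(\lambda^{-\infty})=2\lambda\int_{\Sigma'}|\mathsf a_\lambda|^2\,\mathbf n\phi\ d{\rm vol}_{\Sigma'}+O(1).
\]
As $\mathbf n\phi<0$ on the support of $\mathsf a_\lambda$, this is negative for large $\lambda$, which contradicts $\Lambda^+\geq0$.
\end{proof}

\end{document}
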